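# Sliding Cubes by Local Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study parallel reconfiguration of sliding cubes without a central planner. Each module is a finite automaton that senses only the modules touching its faces. For every fixed dimension $d\ge2$, we give one deterministic automaton that folds any connected configuration into a cube in $O(D)$ rounds, where $D$ is the diameter of the face-adjacency graph. It uses the standard moves, keeps a connected backbone, and needs no helper modules. The bound is worst-case optimal, even for modules with unbounded memory. If the modules are given a read-only table for a target of diameter $D'$ and logarithmic working memory, they reach that target from an unknown start in $O(D+D')$ rounds. To our knowledge, the best previous guarantee for constant-memory modules with standard moves and arbitrary input was $O(n^2)$ rounds for $n$ modules in the plane.

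## 1 Introduction

In the sliding cube model of Fitch, Butler, and Rus [9], a robot consists of $n$ identical cubes that move along one another and must stay connected. Any configuration can be turned into any other by $O(n^2)$ sequential moves [1, 7]. Parallel motion is much faster. Akitaya et al. obtained makespan linear in the bounding-box perimeter in the plane [3], and recently makespan $O(A+h)$ in three dimensions [2], where $A$ is the area of a projection and $h$ is the height.

These schedules come from a planner that sees the whole robot. Programmable matter is meant to work without one. Its modules are too small to store their own coordinates, and they communicate only with their neighbors. Such a module cannot tell from its surroundings whether its departure would disconnect the robot.

Much less is known in this setting. Kostitsyna, Liedtke, and Scheideler [11] showed that constant-memory squares with a leader can form a rhombus from any planar configuration in $O(n^2)$ rounds, and evaluated faster variants experimentally. The known linear-time protocols are planar, and they either restrict the input or relax the moves [8, 10, 13].

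### 1.1 Our contributions

Let $D$ be the diameter of the face-adjacency graph of the start configuration. It lies between $\Omega(n^{1/d})$ and $n$. We prove the following in every fixed dimension $d\ge2$.

- A single finite automaton, started at one module, folds every configuration into a cube in $O(D)$ rounds (Theorem 7).
- Modules that know a target of diameter $D'$, but nothing about the start, reach the target in $O(D+D')$ rounds with constant-size messages (Corollary 8).
- Every protocol needs $\Omega(D)$ rounds in the worst case, throughout the range of $D$ and regardless of memory (Theorem 3).

For three-dimensional configurations of diameter $O(n^{1/3})$, our protocol takes $O(n^{1/3})$ rounds, while the centralized bound of [2] is $\Theta(n^{2/3})$. Our simultaneous moves are far apart, so the results also hold in models that forbid chains of modules from moving together.

The constants are very large and the protocol is not in-place. Unfolding the cube into an arbitrary target uses a read-only table and $O(\log n)$ bits per module. Everything else is finite-state.

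### 1.2 Related Work

Dumitrescu, Suzuki, and Yamashita [8] gave a linear-time distributed algorithm for monotone planar shapes. Hurtado et al. [10] achieved universal planar reconfiguration in $O(n)$ rounds. They allow a module to squeeze between two diagonal neighbors, or else require input made of meta-modules. The linear-time algorithm of Michail, Skretas, and Spirakis [13] requires the absence of such diagonal pairs, as observed in [3].

In the amoebot model, shapes of constant description size can be formed in $O(\sqrt n)$ rounds when the start is a triangle [5]. Sublinear universal reconfiguration is possible with joint movements and a central planner [12].

**Techniques.** Teleporting a module through a connected set, and using this to grow a solid ball, are ideas of [2] that build on [1]. We prove our own versions, since we need them in every dimension and with contact sensing only. Building meta-modules from subtrees also follows [2, 3]. Our meta-modules follow one another as in the spanning forest primitive for amoebots [6]. Averaging along one axis at a time resembles dimension-exchange load balancing [4]. We also use classical tools for networks of automata [14, 15].

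## 2 Preliminaries

Fix $d\ge2$. All constants may depend on $d$. A *cell* is a point of $\mathbb Z^d$, distances are in the $L_1$ norm, and a *direction* is one of the $2d$ unit vectors. Let $N_r(v)$ be the set of cells within distance $r$ of $v$, and let $[s]=\{0,\dots,s-1\}$. We write $Y+a$ and $Y-a$ for adding a cell to a set and removing it.

**Configurations.** Cells at distance one are *adjacent*. Two disjoint sets *touch* if they contain adjacent cells. A *configuration* is a finite connected set of cells, each holding one module.

**Moves.** Let $f\perp g$ be directions, and suppose that $v$ and $v+g$ are occupied and $v+f$ is empty. If $v+f+g$ is occupied, the module at $v$ can *slide* to $v+f$ along the *supports* $v+g$ and $v+f+g$. Otherwise it can make a *convex transition* to $v+f+g$ around the support $v+g$.

**Transformations.** In one round, several modules may move if they do not collide, their supports are stationary, and the stationary modules form a connected *backbone*. Such a round is a valid transformation in the sense of [2, 3], and so is its reverse.

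**Protocols.** All modules run the same deterministic finite automaton in synchronous rounds and agree on the directions. In each round, a module reads the states of the adjacent modules, changes its state, and possibly moves. Initially one module, the *leader*, is awake. The others are in a sleeping state and do nothing until a neighbor is awake. The leader's initial cell is the origin.

**Problem statement.** Let $s=\lceil n^{1/d}\rceil$. The *cube* $Q_n$ consists of the first $n$ cells of $[s]^d$, ordered by $\sum_i x_is^{i-1}$. A protocol *folds* a configuration of $n$ modules if it reaches $Q_n$ by valid transformations and all modules then halt.

We need two auxiliary notions. The proof marked ($\star$) is in the appendix.

**Static networks.** An *echo* is a broadcast along a rooted tree, followed by acknowledgments back to the root. We use the *firing squad theorem* of Nishitani and Honda [14]. For each degree bound, it provides a finite automaton that, started at a node of eccentricity $r$ in any connected graph, makes all nodes fire for the first time simultaneously, within $3r+1$ rounds.

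**Lemma 1** ($\star$). *Let $N$ stationary finite automata occupy a connected subset of $\mathbb Z^d$, with a root of eccentricity $r$. Each of the following takes $O(r+1)$ rounds.*

1. *Build a breadth-first tree, perform an echo, or synchronize all nodes.*
2. *Select a node that is extreme in a given direction, or label a given set of nodes alternately $1,0,1,\dots$ in some order.*
3. *Let the root learn the sum of bounded integers held by the nodes, or the sides of the bounding box.*
4. *Let the root do arithmetic on $O(\log N)$-bit numbers, have every node compare one of its coordinates with such a number, or mark a prescribed number $O(\log N)$ of nodes.*

**Routines.** A *routine* is a computation of constant duration run by an *agent*, a control state passed between adjacent modules. It moves one module at a time, and it inspects and changes only a *window* of constant radius around its starting cell. The agent can remember the whole window. We may therefore attach data to cells: the agent reads the data before disturbing a cell and writes it back afterwards.

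Each routine *releases* a possibly empty set $Z$ of modules in the interior of its window. Its correctness will depend only on the contents of the window and on the configuration being connected without $Z$.

**Lemma 2.** *Routines with disjoint windows can run simultaneously if the configuration is connected after deleting all their released sets.*

*Proof.* Let $C$ be the configuration at their start. Let $W_i$ and $Z_i$ be the windows and released sets, and let $Y_i$ be the set of stationary modules in $W_i$ in some round. Put $C_0=C\setminus\bigcup_iZ_i$ and $C_i=(C_{i-1}\setminus W_i)\cup Y_i$.

If $C_{i-1}$ is connected, then routine $i$ is correct when run alone on $C_{i-1}\cup Z_i$. Its backbone in that round is $C_i$, so $C_i$ is connected. The last of these sets is the true backbone. ∎

Our protocol first uses Lemma 1 to give all modules a common clock and their coordinates, both modulo large constants. Routines then run in time slots, one for each residue class of starting cells. Running a routine at every cell thus takes $O(1)$ rounds, and simultaneous windows are far apart.

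## 3 A lower bound

**Theorem 3.** *For $n^{1/d}\le\Delta\le n$, there is a configuration of $n$ modules, with diameter $\Theta(\Delta)$ and a bounding box of side $O(n^{1/d})$, on which no valid protocol moves a module during the first $\Delta/4-O(1)$ rounds. This holds even with unbounded memory and messages.*

*Proof.* Wind an induced path of $\lfloor\Delta/2\rfloor$ modules back and forth in a box of side $O(n^{1/d})$. Attach a cube of the remaining modules to one end only, and put the leader in the middle of the path. While nothing moves, waking spreads by one module per round. For $\Delta/4-O(1)$ rounds, every awake module is therefore a cut vertex. ∎

For $d=3$ and $\Delta=n$, the planner of [2] solves these instances with makespan $O(n^{2/3})$. Thus distributed reconfiguration can be polynomially slower than centralized reconfiguration.

## 4 Teleport

We first show that a dispensable connected set can pass a module between any two empty cells next to it. We then show that a large enough set can also pass a module through the surrounding structure.

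Fix any set $X$ of modules, called the *ground*. A superset of $X$ is *anchored* if each of its components meets $X$. A move is *$X$-safe* if the mover is not in $X$ and the other modules form an anchored set. We write $Y\sim Y'$ if $X$-safe moves lead from $Y$ to $Y'$. This is an equivalence relation. If $X'\supseteq X$ is anchored, then $X'$-safe moves are $X$-safe.

A *port* of a set $S$ is an empty cell adjacent to $S$.

**Lemma 4.** *Let $S$ be a connected set that touches $X$, and let $C=X\cup S$. Then $C+a\sim C+e$ for all ports $a,e$ of $S$. The movers stay within distance two of $S$.*

*Proof.* Call two ports *equivalent* if they satisfy the conclusion. We use induction on $|S|$, for all grounds at once. The distance bound holds for every move described below.

We need one piece of notation. Suppose $v\in S$, the cell $e=v+f$ is a port, and $v+k\in C$ for a direction $k\perp f$. Put $e^*=e$ if $e+k\in C$, and $e^*=e+k$ otherwise. Then a single move leads from $v$ to $e^*$, and $e^*$ is adjacent to $C-v$. If $e^*\ne e$, a slide along $v$ and $v+k$ joins $e$ to $e^*$.

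*Base case $S=\{v\}$.* First let $a=v+f$ and $e=v+g$ with $f\perp g$. If $c=v+f+g$ is empty, one convex transition suffices. If $c\in X$, slide $v$ to $e$ and then $a$ to $v$. During each slide, the other module is adjacent to $c$.

Now let $a$ and $e$ be opposite, and take a perpendicular direction $k$. If $v+k$ is empty, apply the first case twice. Otherwise perform $a\to a^*$, $v\to e^*$, $a^*\to v$, and $e^*\to e$. These moves are safe because $a^*$ and $e^*$ are adjacent to $X$.

*Inductive step.* Choose $v\in S$ and a direction $h$ with $v+h\in X$. Let $S_1,\dots,S_m$ be the components of $S-v$. By induction with ground $C\setminus S_i$, all ports of any one $S_i$ are equivalent.

**Case 1.** *Some $S_i$ does not touch $X$ and contains $w=v+g$ with $g\perp h$.*

The cell $p=w+h$ is adjacent to both $w$ and $X$, so it is empty. If $S_i=\{w\}$, let $\ell=w$. Otherwise choose $\ell\in S_i-w$ such that $S_i-\ell$ is connected. Let $C'=C-\ell+p$, and consider any port $a$ of $S$.

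If $a$ is adjacent to $S_i$, then $C+a\sim C+p=C'+\ell$. Otherwise $C+a\sim C'+a$. To see this, slide $w$ to $p$ if $\ell=w$, and else apply induction to $S_i-\ell$ with ground $(C\setminus S_i)+a$.

In both cases we reach $C'$ plus a port of $S-\ell$. All these sets are equivalent, by induction for $S-\ell$ with ground $X+p$.

**Case 2.** *Some $S_i$ does not touch $X$ and contains $w=v-h$.*

Any other component contains a cell $v+f$ with $f\perp h$, and it shares the port $w+f$ with $S_i$. Any port of $v$ also has the form $v+f$ with $f\perp h$. If $w+f\in S_i$, it is a port of $S_i$. Otherwise it is one slide away from the port $w+f$. So every port is equivalent to a port of $S_i$.

**Case 3.** *Every $S_i$ touches $X$.*

Now $C-v$ is anchored, so all ports of $v$ are equivalent by the base case. It remains to compare a port $a$ of some $S_i$ with a port $e$ not adjacent to $S_i$. Starting from $C+a$, we first move $v$ away.

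- If $e$ is a port of another component $S_j$, put $e^*=e$. Send $v$ to $e^*$ by induction for $S_j$, with all other modules as ground.
- Otherwise $e=v+f$. The cell $v$ has a neighbor in $X$ and one in $S_i$, so one of them is $v+k$ with $k\perp f$. This defines $e^*$. If $e^*$ is a port of $S_i$, we are done. If not, move $v$ to $e^*$.

The cell $e^*$ is adjacent to $(C-v)\setminus S_i$, so together they form an anchored set. With this ground, induction for $S_i$ sends $a$ to $v$. We reach $C+e^*\sim C+e$. ∎

These moves depend on cells that no module can initially sense, and the movers may lose contact with one another. Both problems are solved by rehearsing.

**Corollary 5.** *Let $X\subset Y$ be nonempty connected sets, let $S$ be a component of $Y\setminus X$ of constant size, and let $a,e\notin Y$ be adjacent to $S$. Then a routine transforms $Y+a$ into $Y+e$.*

*Proof.* The set $Y\setminus S$ is connected. The agent maintains a known part $X_0$ of it, initially the neighbors of $S$, and takes the plan of Lemma 4 for the ground $X_0$. This plan keeps the backbone connected as long as no unknown module obstructs a move.

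Suppose the first $i$ moves are known to be unobstructed. The agent gives the connected set $S+a$ a timed script: perform these $i$ moves, let the next mover inspect the cells it needs, and undo the $i$ moves. The inspection is possible because those cells are adjacent to the mover or to a support next to it. The agent then collects the report.

If there was an obstruction, the agent adds it to $X_0$ and starts over. Obstructions lie within distance two of $S$, so this happens only constantly often. The agent then executes a fully verified plan. ∎

Put $\gamma=11\cdot5^d$.

**Lemma 6.** *Let $X$ and $Z$ be disjoint connected sets, and let $u\in Z$ be adjacent to $X$. Let $a$ be a port of $Z$, and let $e_0$ be a port of $X\cup Z$ within distance $\delta$ of $u$. If $|Z|$ is a constant that is at least $\gamma(\delta+1)$, then routines transform $(X\cup Z)+a$ into $(X\cup Z)+e_0$ and back.*

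*Proof.* By Corollary 5, we may assume that $e_0$ is not adjacent to $Z$. Root a breadth-first tree of $Z$ at $u$. It is large enough to contain a descending path $u,v,w,z$. Let $v=r_0,r_1,\dots,r_t=e_0$ be a shortest lattice path. We will fill the following set $F$, in this order:

- (a) $N_1(u)\cup N_1(v)\cup N_1(w)\cup N_1(z)$;
- (b) the cells $v+2f$ and $w+2f$, for all directions $f$;
- (c) the rest of $N_2(v)\cup N_2(w)$;
- (d) $N_2(r_1),\dots,N_2(r_t)$.

We have $|F|\le(\delta+5)5^d$, and hence $|Z|\ge2|F|+4$.

**Claim.** *Let $Y$ be a configuration in which the first empty cell $e$ of $F$ has type (b), (c), or (d). Then a routine transforms $Y$ into $Y-v+e$ or $Y-w+e$.*

*Proof of the claim.* In each case we find an occupied path $P$ of two or three cells, ending next to $e$, such that $Y\setminus P$ is connected. Corollary 5 then sends the first module of $P$ through the rest of $P$ to $e$. For connectivity, it suffices to join the occupied neighbors of $P$ within $Y\setminus P$.

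For (b) and (c), by symmetry consider a cell of $N_2(v)$. Let $g=w-v$ and $g'=u-v$, and let $f\notin\{g,g'\}$ be a direction. The cells $v+k$ with $k\ne f$ are joined through cells of type (a) at distance two from $v$. Indeed, $v+k$ is joined to $w$ if $k\perp g$, and to $u$ if $k\perp g'$. The cells $u$ and $w$ are joined through $v+g+g'$ if $g\perp g'$, and by way of $v-f$ otherwise. Each cell $v+f+k$ with $k\perp f$ is adjacent to $v+k$. So for $P=(v,v+f)$, only the neighbor $v+2f$ needs attention.

In case (b), we have $e=v+2f$ with $f\notin\{g,g'\}$, so this neighbor is empty. In case (c), we have $e=v+f+f'$ with $f,f'\notin\{g,g'\}$, and we may assume $f\perp g$. Then $v+2f$ is joined to $w$ through $w+2f$ and $w+f$.

In case (d), the cell $e$ is at distance three from some $r=r_i$ for which $N_2(r)$ is full. So is $N_2(r+g)$ for a neighbor $r+g$, namely $r_{i-1}$ or $w$. As $e$ is empty, $\langle e-r,g\rangle\le0$. Choose a shortest path $r,\,r+f,\,c,\,e$. Unless $e$ is on an axis through $r$, choose it with $f\perp g$ and $c\ne r+2f$. Let $P=(r,r+f,c)$.

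The set $N_2(r)\setminus P$ lies in one component of $Y\setminus P$. The cells $r+k$ with $k\ne f$ are joined through the cells $r+k+k'$ with $k'\perp k$ and $k'\ne f$. Every other cell of this set is adjacent to one of them, except $r+2f$. If $r+2f\ne c$, it is joined to $r+g$ through $r+g+2f$ and $r+g+f$, and the latter differs from $c$ because $\langle e-r,g\rangle\le0$.

An occupied neighbor of $c$ outside $N_2(r)$ is not on an axis through $r$, so it has a second neighbor at distance two from $r$. Hence $Y\setminus P$ is connected, and we can send $r$ to $e$.

It remains to bring the hole from $r_i$ to $r_0=v$. Let $x$ and $x+f$ be consecutive cells on the way, with the hole at $x$. Apart from the hole, $N_2(x)$ and $N_2(x+f)$ are full. The neighbors of the pair are joined as above, with $x+2f$ joined through $x+2f+k$ and $x+f+k$ for some $k\perp f$. So $x+f$ can slide into the hole. This proves the claim.

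*Filling $F$.* Delete leaves from the tree one at a time, keeping $u,v,w,z$, to obtain $Z=Z_0\supset Z_1\supset\cdots$. Put $Z_{-1}=Z+a$. Let $F_i$ consist of the first $i$ cells of $F$. We maintain a configuration $Y=X\cup Z_j\cup F_i$, starting with $j=-1$ and $i=0$.

If the next cell $e$ of $F$ is occupied, we just increase $i$. Otherwise, while the next leaf lies in $F_i$, we increase $j$, which does not change $Y$. Let $\ell\notin F_i$ be the next leaf after that. We transform $Y$ into $Y-\ell+e=X\cup Z_{j+1}\cup F_{i+1}$.

For type (a), this is Corollary 5, since $\ell$ and $e$ are both adjacent to $Z_{j+1}$. For the other types, the claim fills $e$ and leaves a hole at $v$, say. The set $Y-\ell+e-v$ is connected, because the cells of type (a) join all neighbors of $v$. The tree path from $\ell$ to $v$ has a nonempty interior that is disjoint from $X$. So Corollary 5 sends $\ell$ to $v$.

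At most $|F|$ leaves are used and at most $|F|$ are skipped, so the supply suffices. At least one is used, because $e_0$ was empty. We end at $X\cup Z_j\cup F$ with $j\ge0$.

The same process, with $X+e_0$ in place of $X$ and starting from $Z_0$, takes $(X\cup Z)+e_0$ to some $X\cup Z_{j'}\cup F$. The two results are nested and have equal size, so they coincide. The agent runs one process, thereby learning $X\cap F$, and then runs the other backwards. ∎

## 5 A worst-case optimal protocol

**Theorem 7.** *For every $d\ge2$, there is a finite automaton that folds every configuration of diameter $D$ in $O(D)$ rounds, for any choice of leader.*

**Corollary 8.** *Let $T$ be a configuration of $n$ modules that has diameter $D'$ and contains the origin. Give each module $O(\log n)$ bits of private memory and the same read-only table, computed from $T$ in polynomial time. Then the modules transform every $n$-module configuration of diameter $D$ into $T$ in $O(D+D')$ rounds, using constant-size messages.*

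*Proof.* Fold the start into $Q_n$. Let each module learn its coordinates, as in the proof of Lemma 1, and synchronize. The table is the reverse of the schedule by which Theorem 7 folds $T$. Each module follows the trajectory that starts at its cell. ∎

The protocol for Theorem 7 has three phases. **Gather** turns the input into meta-modules of variable mass, called *hubs*. **Shrink** repeatedly halves their bounding box while spreading the mass almost evenly over it. **Shape** corrects the remaining error and forms $Q_n$.

We may assume that $n$ exceeds any given constant. An agent can detect and map a smaller configuration, and then distribute a timed script for a sequential reconfiguration. Such a reconfiguration exists between any two configurations of the same size $n\ge2$ [1].

### 5.1 Hubs

Let $b$ be a large multiple of $4$, and put
$$\mu=4db^{d-1}+\gamma(4\gamma db+1),\qquad \tau=2\mu,\qquad K=2b^d+\gamma(db+1).$$
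Since $\tau=O(b^{d-1})$, we can choose $b$ to satisfy the finitely many inequalities of the form $c\tau\le b^d$ needed below, where $c$ depends only on $d$.

Partition space into *blocks* $bx+[b]^d$ with $x\in\mathbb Z^d$. The *mass* of a block is its number of modules. Its *wall* consists of its two outermost layers, and has fewer than $\mu$ cells. A *hub* is a block of mass at least $\mu$ whose wall is full and whose content is connected.

A *pendant tree* is a rooted tree of constantly many modules whose deletion leaves a configuration. It *hangs on* a module outside it that is adjacent to its root.

**Lemma 9.** *Routines can perform the following operations, provided that the acting hub's mass stays in $[\mu,b^d]$.*

1. *A hub can emit a module to an empty cell adjacent to the configuration, or absorb a module that is not a cut vertex. The cell may be anywhere outside its block within distance $3\gamma db$.*
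2. *A hub can absorb a leaf of a pendant tree that lies outside it and hangs on it.*
3. *A pendant tree of at least $K$ modules can completely fill the block containing the module it hangs on. Outside that block, the only change is that the tree is pruned.*

*Proof.* (1) The *core* of a hub is its content without the outermost layer. The core is connected, and so is the rest of the configuration. To emit, let $a$ be a module of the hub that is farthest from the wall along paths in the hub. To absorb, let $a$ be an empty cell of the block adjacent to its content. Apply Lemma 6 with $\delta=4\gamma db$, taking $Z$ to be the core without $a$.

(2) Let $\ell$ be a leaf of the tree $S$. If $|S|\le\gamma(db+1)$, use (1). Otherwise use Lemma 6 with $Z=S-\ell$ and $\delta=db$ to send $\ell$ into the hub.

(3) Let $S$ hang on $p$, and let $X$ be the rest of the configuration. Order the cells of the block, starting at $p$, so that every initial segment is connected. Fill them with successive leaves, skipping leaves that lie in the finished segment, as in the proof of Lemma 6.

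Each transfer applies Lemma 6 with $\delta=db$. With the leaf set aside, $Z$ is the component of the modules outside $X$ that contains the remaining tree. At most $2b^d$ leaves are used or skipped, so $Z$ stays large enough. ∎

Part (1) gives three operations between a hub and an adjacent block.

- The hub can *transfer* modules to an adjacent hub.
- It can *found* a hub by emitting $t\ge\mu$ modules into the block, wall cells first, stopping early if the block becomes full. The block may already contain modules. Once the wall is full, they are connected to it within the block.
- It can *dissolve* an adjacent hub whose deletion leaves a configuration, by absorbing that hub's modules, farthest first along paths in that hub.

The released set of a routine is the pendant tree or dissolved hub involved, if there is one. A hub stores its data at its corner module and communicates through its wall.

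### 5.2 Gathering phase

We regard hubs as the nodes of a graph on the lattice of blocks. Its *radius* is the eccentricity of the block containing the origin.

**Lemma 10.** *In $O(D)$ rounds, the modules reach a configuration in which every nonempty block is a hub of mass at least $\tau$. The hubs include the block of the origin, and their graph has radius $O(D)$.*

*Proof.* Build a breadth-first tree from the leader. We maintain a subtree $U$ of its cells, initially all of them. A cell of $U$ inside a hub is only recorded by the hub and need not be occupied. Modules outside both $U$ and the hubs are *loose*.

A hub is *live* if its block meets $U$, and *dead* otherwise. It is *sated* if its mass is at least $2\tau$, and *hungry* otherwise. Between stages, we maintain three invariants.

- **(G1)** Every cell of $U$ outside the hubs is occupied. Under the original parent pointers, the loose modules form trees of size at most $2dK$. Each tree either hangs on a hub, or hangs on a cell of $U$ outside the hubs and has size less than $K$.
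- **(G2)** Every dead hub has an adjacent *parent* hub, which is live or died later.
- **(G3)** Every hub has mass at least $\tau$, and every live hub is sated.

The cells of $U$ outside the hubs form a connected set together with the live hubs. We may therefore delete any loose trees, and any childless dead hubs along with their trees, without disconnecting the configuration. This is the condition required by Lemma 2.

A stage has five parts and takes $O(1)$ rounds.

1. *Peel.* Remove all leaves other than the root from $U$.
2. *Advance.* Every hub that has just died picks one of its newly peeled cells. The parent of this cell is still in $U$, so it lies in an adjacent block. That block becomes the hub's parent. If it is not yet a hub, the dying hub founds it with $\tau$ modules.
3. *Retract.* Every hub that is now dead, childless, and hungry absorbs leaves of the loose trees hanging on it, until it is sated or none remain. If it is still hungry, its parent dissolves it if there is room, and otherwise transfers $\tau$ modules to it.
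4. *Feed.* Every hub that is now hungry takes $\tau$ modules from one child. These transfers are made in two passes of $\mu$ modules each.
5. *Seed.* Every loose tree that, when its time slot comes, has at least $K$ modules and does not hang on a hub applies Lemma 9(3). This creates a full live hub.

A peeled cell outside the hubs joins at most $2d$ trees of size less than $K$ into one. No other operation enlarges a tree. When a block becomes a hub, trees passing through it are cut, and their lower parts hang on its wall. Part 5 therefore restores (G1), and part 2 restores (G2).

We check (G3). After part 2, all masses are at least $\tau$, and every hungry live hub is new and has a child. In part 3, a parent that dissolves a child becomes sated. A parent that lacks room has mass above $b^d-2\tau$, so it stays sated. Hence every hungry hub has a child when part 4 begins.

During part 4, a hub gives only to its parent, and at most $\mu$ modules per pass. Its mass is at least $\tau$ at the start of each pass, so it never falls below $\mu$. Every hub ends with mass at least $\tau$, and a hub that gave nothing ends sated. In particular, live hubs end sated.

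After at most $D$ stages, $U$ is just the origin. Its block is a hub, since otherwise (G1) and (G2) would give $n\le2dK$. By (G2), the hubs form a tree of depth at most $D$.

Let the stages continue. The root stays sated. If a hub stays sated from some stage on, then its surviving children stay sated from the next stage on. An echo that descends one level per stage therefore tells the root, within $O(D)$ stages, that all motion has stopped.

Finally, synchronize and perform $2dK$ cleaning passes. In each pass, every hub treats each loose tree hanging on it. If the hub has room, it absorbs a leaf. If it is full, it founds a hub with $\tau$ modules in the block of the tree's root. Each pass reduces the maximum size of a loose tree, so none survives. The radius grows by at most $2dK$. ∎

### 5.3 Operations on lines

From now on, coordinates refer to blocks. A *step* is a constant number of rounds in which each hub communicates with its neighbors and performs constantly many routines. The hub at the origin coordinates the phases using Lemma 1.

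A mass of at least $\tau$ can be divided into *packets* with sizes in $[\tau,2\tau)$. In one step, any set of packets can move to adjacent blocks, under two conditions. The blocks occupied afterwards must be connected, and each block must have room for its old and incoming packets together.

To do this, first send half of each packet, founding hubs where needed. Then send the other halves, dissolving the hubs that become empty. Each half has at least $\mu$ modules, so Lemma 9 applies throughout.

Fix an axis and call its coordinate *height*. A *line* is a line of blocks parallel to this axis. Let $r$ be the current radius. Each line holds $O(r)$ packets.

**Lemma 11 (Dilute).** *In $O(r)$ steps, packets can be moved upwards so that every hub holds exactly one. No hub disappears, and the radius remains $O(r)$.*

*Proof.* One packet in each hub is *settled*, and the others are *active*. In every step, each hub sends one active packet upwards if the next block has mass at most $b^d-2\tau$. A packet that enters an empty block settles there.

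Number the active packets of a line from the top, and let each hub send the lowest number first. We claim that from step $i$ on, packet $i$ moves in every step until it settles. By induction, all earlier packets that are still active have moved in every step since step $i-1$. They therefore occupy distinct blocks strictly above packet $i$. The block above packet $i$ holds at most two packets, so it has room.

Hence all packets settle within $O(r)$ steps. The origin waits this long by repeating an echo on the original hubs a constant number of times. ∎

The hubs are *combed* if every nonempty line consists of hubs at consecutive heights starting from $0$, with one packet each.

**Lemma 12 (Comb).** *The hubs can be combed in $O(r)$ steps, preserving the mass of every line. The radius remains $O(r)$.*

*Proof.* Dilute, and let $H$ be the resulting set of hubs. Write $z(u)$ for the height of $u\in H$, and put $z^+(u)=\max(z(u),0)$. All packets of positive height will start to fall at the same time, by one block per step. The difficulty is that they cannot store their heights.

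Give each $u\in H$ a *shadow*, a piece of data that travels in its line. After $t$ steps of the fall, it is at height $\max(z(u)-t,0)$ if $z(u)>0$, and at height $z(u)$ otherwise.

*Timing.* Start two copies of the firing squad automaton on $H$ at the origin. In the first copy, every hub makes its $i$th transition in step $3i$. In the second, $u$ makes its $i$th transition in step $3i+z^+(u)$. For this it needs only $z^+(u)\bmod3$. Since $z^+$ differs by at most one between neighbors, the required states arrive in time, and it suffices to buffer two states per neighbor.

The first copy fires everywhere in some step $t_0=O(r)$, and this starts the fall. From then on, the shadow of $u$ carries $u$'s part of the second copy. It fires in step $t_0+z^+(u)$, exactly when a descending shadow reaches height $0$.

Every earlier transition of $u$ happens at least three steps before that. At such a time, the shadows of $u$ and its neighbors still have their original relative positions, so the states can be handed over. The data of a fired shadow is discarded, so a block stores at most one shadow.

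*Landing.* A falling packet stops when its shadow fires, or when the block below it holds two packets that stopped during this fall. We apply this rule twice after each step.

The stopped packets of a line then form a pile based at height $0$, with two per block except possibly at the top. All falling packets are strictly above the lowest height $y\ge0$ that holds fewer than two stopped packets. Indeed, a packet arriving at $y$ stops. If it is the second one there, a packet at $y+1$ stops too, and the invariant is restored. In particular, capacities are respected.

*Connectivity.* Every shadow is in an occupied block, since it is with its own packet or inside the pile where that packet stopped. Adjacent hubs of $H$ have equal or adjacent shadow positions, so these positions form a connected set. Every other hub belongs to a pile, whose base is a shadow position. Thus the hubs stay connected, with radius $O(r)$.

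A highest hub is selected in advance. When its shadow fires, the fall is over, and it broadcasts this fact. We then repeat the procedure upside down for the negative heights. Now every nonempty line is an interval containing height $0$.

While the lowest hub of a line has negative height, it releases a packet in every second step. These packets walk upwards, one block per step, until they enter an empty block. They stay in distinct blocks, so there is always room. Each line reports completion to its hub at height $0$, and these hubs are connected. A final dilution combs the hubs. ∎

**Lemma 13 (Pack).** *Let the hubs be combed. In each line, let the lowest $\ell$ hubs know quotas of at most $b^d$ that sum to the mass of the line, where $\ell$ may depend on the line. Assume that $\ell=1$ or that all these quotas are at least $4\tau$. Then all quotas can be met in $O(r)$ steps.*

*Proof.* While the top hub of a line has height at least $\ell$, it releases its packet, with one release in every second step. Released packets walk downwards in distinct blocks.

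The *frontier* is the lowest hub that has not met its quota. A packet directly above the frontier gives it as much as it still needs. Any remainder stays in the packet's current block, which becomes the frontier. That block has mass below $4\tau$, so its quota is not exceeded. The last frontier leaves no remainder, since the quotas have the right sum.

Each line remains an interval based at height $0$, so the hubs stay connected. ∎

### 5.4 Shrinking phase

To *balance* along an axis with parameter $L$, first comb the hubs. Then pack each line of mass $M$ into its lowest
$$\ell=\max\bigl(1,\ \min(L,\lfloor M/(4\tau)\rfloor)\bigr)$$
hubs, with quotas $\lfloor M/\ell\rfloor$ or $\lceil M/\ell\rceil$. To find the quotas, every hub compares its height with $L$, and each line applies Lemma 1 as a network of its own.

Balancing is feasible if $M\le Lb^d$ for every line. Afterwards, every block at a height in $[L]$, empty or not, has mass within $8\tau$ of $M/L$. This is clear if $\ell=L$. If $\ell<L$, then $M/L<4\tau$ and all quotas are at most $8\tau$.

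Put $\eta=2^{d+3}\tau$.

**Lemma 14.** *In $O(D)$ steps, the hubs reach a state in which they occupy exactly $[L]^d$, where $L$ is a power of two, and all masses are within $\eta$ of*
$$\lambda=n/L^d\in\bigl(b^d/2^{d+2},\ b^d/4\bigr].$$

*Proof.* A *sweep* with parameter $L$ balances along the axes $1,\dots,d$ in order. The first parameter is the least power of two that is at least twice the longest side of the bounding box. It is $O(D)$ and satisfies $n/L^d\le b^d/4$. We halve $L$ and sweep again as long as the new value satisfies this inequality.

To remember $L$ while the hubs move, we keep marks on $\log_2L$ modules. Unlike other data, these marks stay with the physical modules. The origin recounts the marks and the modules whenever it needs $L$ or $n$.

*Accuracy.* Suppose a sweep starts inside a box with sides at most $2L$. Each balancing is a linear averaging map, plus an error of at most $8\tau$ per block. The $d$ linear maps together produce the constant $n/L^d$ on $[L]^d$. Each of them at most doubles the maximum norm. The total error is therefore at most $8\tau(2^d-1)<\eta$.

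*Feasibility.* In the first sweep, each line has at most $L$ hubs before it is combed, so $M\le Lb^d$. A later sweep starts with masses at most $n/(2L)^d+\eta$. Between its balancings, all masses are at most
$$n/L^d+(2^d+1)\eta\le b^d/2.$$
Lines have at most $2L$ hubs, so again $M\le Lb^d$.

*Time.* The first sweep takes $O(D)$ steps. A balancing preserves the projection along its axis, places a copy of that projection at height $0$, and joins every hub to it by a straight segment. By induction, after balancings along any set of distinct axes, every hub has a coordinatewise monotone path to the block obtained by setting those coordinates to zero.

Any $d$ consecutive balancings use all axes. In each later sweep, the radius between balancings is thus at most $2dL$, and the sweep takes $O(L)$ steps. These times sum to $O(D)$.

The final parameter gives the stated range for $\lambda$. Since $\lambda>\eta$, no block of $[L]^d$ is empty. ∎

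### 5.5 Shaping phase

**Lemma 15.** *In the state of Lemma 14, let each hub know a target mass within $\eta$ of $\lambda$, with the targets summing to $n$. Then all targets can be met in $O(L)$ steps.*

*Proof.* Represent each hub's surplus by positive *charges* and its deficit by negative charges. There are at most $c=2\eta$ per hub, and equally many of each sign in total. Moving a charge means transferring one module, forwards or backwards according to its sign. We route the charges of each sign to a distribution that depends only on their total number. The two signs then cancel at every hub.

Consider one sign and a box, initially $[L]^d$, with at most $c$ charges per hub. Bisect a longest side. Every line crossing the cut will split its charges evenly between the two halves. The lines with an odd count give their extra charge alternately to the lower and the upper half, using Lemma 1. The lower half of the box thus receives exactly half of all charges, rounded up.

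Each line has even length, so it can choose its new distribution with at most $c$ charges per hub. To realize this distribution, the line synchronizes. All excess charges walk to its upper end and then to its lower end, and each stops at the first hub that still needs a charge. All of them stop, because the totals agree.

A hub never holds more than $3c$ charges of one sign. Masses therefore stay within $7\eta$ of $\lambda$, and hence in $[\mu,b^d]$.

The two halves then recurse in parallel as separate networks, rooted at their corners. A box of longest side $t$ takes $O(t)$ steps, and this side halves every $d$ levels. The total time is $O(L)$. ∎

*Proof of Theorem 7.* Apply Lemmas 10 and 14. The range of $\lambda$ gives $s\le Lb<4s$, so every block that meets $Q_n$ is a hub. By comparing its coordinates with $s$ and with the base-$s$ digits of $n$, each hub $B$ learns $B\cap Q_n$.

*Target masses.* For a block $B$ that meets $Q_n$, obtain $B^-$ by decreasing each positive block coordinate by one. With $h=\lfloor n/s^{d-1}\rfloor\ge s-d$, we have
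$$[s]^{d-1}\times[h]\ \subseteq\ Q_n\ \subseteq\ [s]^{d-1}\times[h+1].$$
Since $n$ is large, it follows that $B^-\subseteq Q_n$.

Let $\theta=b^d/2^{d+2}$. Start from the masses $|B\cap Q_n|$, and let every block with $0<|B\cap Q_n|<\theta$ borrow $\theta$ from $B^-$. Call the result $q_d$. A block lends at most $2^d$ times, so $q_d\ge\frac34b^d$ on blocks inside $Q_n$. All nonzero values of $q_d$ lie in $[\theta,b^d]$.

For $j=d,\dots,1$, obtain $q_{j-1}$ by spreading the sum of $q_j$ on each line along axis $j$ as evenly as possible over $[L]$. The hubs compute and store these bounded integers in $O(L)$ steps, without moving.

On each line along axis $j$, the support of $q_j$ is empty or an initial interval of length at least $(s-d)/b\ge L/5$. All nonzero values of all the $q_j$ are therefore at least $\theta/5^d-d\ge4\tau$. Moreover, $|q_0-\lambda|\le d$ everywhere.

Use Lemma 15 to reach the masses $q_0$. Then, for $j=1,\dots,d$, dilute along axis $j$ and pack with quotas $q_j$. The lines are already intervals based at height $0$, so dilution combs them. A hub that still needs its stored values is never dissolved. After $O(L)$ steps, the masses are $q_d$.

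*The boundary.* For every hub $B\not\subseteq Q_n$, the hub $B^-$ runs one last routine. It first emits modules to the empty cells of $B\cap Q_n$, in order of increasing coordinate sum. Their number is at most
$$\min\bigl(|B\cap Q_n|,\ b^d-q_d(B)\bigr)\le b^d/2,$$
so $B^-$ has enough mass. It then absorbs the modules of $B\setminus Q_n$, taking first those farthest from $B\cap Q_n$ along paths in $B$. The net effect on $B^-$ is that any loan is repaid.

The set $Q_n$ is closed under decreasing a positive coordinate. Hence the wall cells that lie in $Q_n$, taken over all blocks, form a connected set. Between routines, these cells are occupied, and the content of each nonempty block is connected and contains some of them. So the routine can release all other modules of $B$, and Lemma 2 applies.

The configuration is now $Q_n$, and the origin tells all modules to halt. Every phase took $O(D)$ rounds and used a bounded number of states per module. ∎

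## 6 Conclusion

Finite automata that communicate by contact can fold any sliding cube configuration in time linear in its diameter. No amount of memory improves this in the worst case. For modules that know the target, reversing the fold gives universal distributed reconfiguration in time linear in the two diameters.

Several questions remain. Can the unfolding also be done in linear time by finite automata, from a description of the target that uses a constant number of bits per module? Can the leader or the synchronous rounds be dispensed with at no asymptotic cost? Finally, our hubs are far too large for hardware. Is there an $O(D)$-round protocol with small constants?

## A Omitted proof from Section 2

*Proof of Lemma 1.* (1) Flood a signal from the root, and let each node take as its parent a neighbor from which it first heard the signal. Echoes run on this tree. Synchronization is the firing squad theorem.

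(2) Let $m_t(v)$ be the largest coordinate in the given direction among the nodes within graph distance $t$ of $v$. Then $m_{t+1}(v)$ is the maximum of $m_t$ over $v$ and its neighbors. For adjacent $v$ and $w$, we have $m_t(v)\le m_{t+1}(w)\le m_t(w)+1$. So the recurrence can be evaluated modulo $3$.

Synchronize, and run the recurrence for the duration of an echo, which is at least the diameter. The extreme nodes are those whose value never increased. Another echo selects one of them.

For the alternating labels, send the parity of the number of given nodes in each subtree upwards. Then send the resulting preorder offsets downwards.

(4) An Euler tour of the tree is a Turing tape of length at least $N$. Arithmetic takes $O(\log N)$ space and polylogarithmic time. This is $O(r+1)$, because $N\le(2r+1)^d$. The head marks nodes by walking along the tour.

For a comparison, the root sends two binary streams down the tree, least significant bit first. One is the number. The other starts as zero and changes by $-1$, $0$, or $1$ along each edge, so that every node receives its own coordinate relative to the root. Both the update and the comparison need constant memory.

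(3) Send subtree sums upwards as binary streams, least significant bit first, using two's complement. Each node keeps a bounded carry and a one-bit buffer. It produces its next bit once its children have supplied theirs and its parent has taken the previous one. This pipeline delivers the $O(\log N)$ bits in $O(r+\log N)$ rounds.

The coordinate of an extreme node is the sum of the increments on its path from the root. This gives the bounding box. ∎
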